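\documentclass[12pt,leqno]{article}

\usepackage{mathtools,amsthm,amssymb,enumitem,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\BQ}{\mathcal{BQ}}
\newcommand{\PS}{\mathcal{PS}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Axis}{\mathsf{Axis}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\PSL}{\mathsf{PSL}}
\DeclareMathOperator{\tr}{\mathsf{tr}}

\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Roman{introthm}}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
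\newtheorem{remark}[equation]{Remark}

\title{From the Q-conditions to primitive stability\\ by convexity of traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lee and Xu, and independently Series, showed that an irreducible representation of the rank two free group into $\PSL(2,\C)$ is primitive stable as soon as it satisfies Bowditch's Q-conditions. We give a short proof that starts from the definitions and works with $2\times2$ matrices. It requires neither the Fibonacci growth and attracting subtree theorems of Bowditch and Tan--Wong--Zhang nor any hyperbolic trigonometry.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\F_2$ be the free group of rank two and $\X(\F_2)$ its variety of $\PSL(2,\C)$ characters. The group $\Out(\F_2)$ acts on $\X(\F_2)$, and two conditions on primitive elements lead to domains of discontinuity that extend the set of Schottky characters. The \emph{Q-conditions} of Bowditch \cite{Bow} and Tan, Wong and Zhang \cite{TWZ} ask that all primitive elements be loxodromic and that only finitely many of their conjugacy classes have trace of modulus at most $2$. Minsky's \emph{primitive stability} \cite{Min} asks that an orbit map into $\HH^3$ be uniformly quasi-isometric on the axes of primitive elements. We write $\BQ$ for the set of irreducible characters with the first property and $\PS$ for the set of characters with the second.

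The inclusion $\PS\subset\BQ$ is easy. The opposite inclusion was obtained by Lupi \cite{Lup} for $\PSL(2,\R)$, and in general by Lee and Xu \cite[Theorem I]{LX} and by Series \cite{Ser19}, who later gave a shorter account \cite{Ser20} using the ideas of \cite{LX}. Our purpose is to give a simpler proof of their theorem.

\begin{introthm}\label{I}
A representation $\rho:\F_2\to\PSL(2,\C)$ is primitive stable if and only if it is irreducible and satisfies the Q-conditions. In other words,
\[
\PS=\BQ.
\]
\end{introthm}

\begin{remark}
(a) Irreducibility is part of the definition of the Q-conditions in \cite{Ser19,Ser20}, while in \cite[\S5.1]{LX} it is used as a consequence of them. It does have to be assumed: Remark~\ref{rem:red} gives a diagonal representation that satisfies both conditions and is not primitive stable. Nothing is lost by assuming it, since no reducible representation is primitive stable.

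\noindent(b) Lee and Xu deduce Theorem~\ref{I} from a stronger statement \cite[\S5.2]{LX} about \emph{all} positive words in a Christoffel basis of high level. We prove that statement too, as Theorem~\ref{thm:main}.
\end{remark}

Here is the idea. The moves $(x,y)\mapsto(x,xy)$ and $(x,y)\mapsto(xy,y)$ generate a binary tree of bases. Call a basis \emph{expanding} if the norms of the images of its positive words grow at a uniform exponential rate. By K\"onig's lemma it suffices to find one expanding basis on each infinite ray $(x_n,y_n)$. If the ray eventually repeats a single move, one is found by diagonalizing a matrix. On any other ray we consider
\[
\sigma_n=|\tr\rho(x_n)|+|\tr\rho(y_n)|.
\]
For large $n$ this sequence is convex, by the trace identity, and a single increase by more than $2$ produces an expanding basis. If no such increase occurs, the second differences of $\sigma_n$ tend to zero. This forces $\sigma_n\to4$, which is possible only when $\rho$ is reducible.

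Apart from textbook facts about $\SL(2,\C)$, the only result we quote is Nielsen's description of the primitive elements of $\F_2$.

\medskip

Section~\ref{sec:2} sets up the tree of bases, and Section~\ref{sec:3} gives two criteria for a pair of matrices to be expanding. Section~\ref{sec:4} contains the definitions and the easy half of Theorem~\ref{I}. The other half is proved in Section~\ref{sec:5}, which ends by comparing the argument with earlier ones and recording what it borrows from them.

\section{Primitive elements and Christoffel bases}\label{sec:2}

Fix a basis $(a,b)$ of $\F_2$, with word length $|\cdot|$. An element is \emph{primitive} if it belongs to some basis. Its \emph{class} consists of its conjugates and their inverses. A \emph{positive word} in $(x,y)$ is a nonempty product of copies of $x$ and $y$.

\begin{definition}
The \emph{Christoffel bases} of level $0$ are $(a,b)$ and $(a^{-1},b)$. Those of level $n+1$ are the \emph{children}
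\[
L(x,y)=(x,xy),\qquad R(x,y)=(xy,y)
\]
of the Christoffel bases $(x,y)$ of level $n$. A member of a Christoffel basis is a \emph{Christoffel word}.
\end{definition}

A positive word in a Christoffel basis is positive in $(a,b)$ or in $(a^{-1},b)$. It therefore involves no cancellation and is cyclically reduced. In particular, Christoffel words of different lengths lie in different classes.

Nielsen \cite{Nie} proved that two primitive elements with the same image in the abelianization $\Z^2$ are conjugate; see also \cite[Corollary 3.2]{OZ}. By the Euclidean algorithm, every pair of coprime integers is, up to sign, the image of a Christoffel word. Hence every primitive class contains a Christoffel word.

\begin{lemma}\label{lem:positive}
For each $N\ge0$, every primitive class contains a positive word in some Christoffel basis of level $N$.
\end{lemma}

\begin{proof}
Each member of a basis survives in one of its children. So a Christoffel word belongs to a Christoffel basis of level at least $N$, and it is positive in the level $N$ ancestor of that basis.
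\end{proof}

A \emph{ray} is a sequence of Christoffel bases $\f_n=(x_n,y_n)$, $n\ge0$, each a child of the preceding one. It \emph{turns} at $n$ if one of the steps $\f_{n-1}\to\f_n$ and $\f_n\to\f_{n+1}$ is $L$ and the other is $R$.

\section{Pairs of matrices in \texorpdfstring{$\SL(2,\C)$}{SL(2,C)}}\label{sec:3}

\subsection{Traces and norms}

Since $\F_2$ is free, a representation $\rho$ into $\PSL(2,\C)$ lifts to $\SL(2,\C)$. We fix a lift, denote it again by $\rho$, and write $X=\rho(x)$, $Y=\rho(y)$ and so on. All $X,Y\in\SL(2,\C)$ satisfy $\tr X^{-1}=\tr X$ and
\begin{gather}
\tr XY+\tr X^{-1}Y=\tr X\,\tr Y,\label{eqn:edge}\\
\tr[X,Y]=(\tr X)^2+(\tr Y)^2+(\tr XY)^2-\tr X\,\tr Y\,\tr XY-2,\label{eqn:comm}
\end{gather}
where $[X,Y]=XYX^{-1}Y^{-1}$. The representation $\rho$ is \emph{irreducible} if its image has no common eigenvector. For any basis $(x,y)$ this is equivalent to $\tr[X,Y]\ne2$. For these facts see \cite[Section 2]{Gol}.

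A matrix is \emph{loxodromic} if it has an eigenvalue of modulus greater than $1$. Let $o\in\HH^3$ be the point fixed by $\mathsf{SU}(2)$ and $\|\cdot\|$ the operator norm. The singular value decomposition gives
\begin{equation}\label{eqn:norm}
d_\HH(o,Wo)=2\log\|W\|\qquad\text{for }W\in\SL(2,\C).
\end{equation}

\subsection{Expanding pairs}

\begin{definition}\label{def:exp}
A pair $(X,Y)$ in $\SL(2,\C)$ is \emph{expanding} if there are $m,c>0$ such that
\[
d_\HH(o,Wo)\ge mk-c
\]
whenever $W$ is a product of $k$ factors, each equal to $X$ or $Y$. Given $\rho$, we call a basis expanding if its image is.
\end{definition}

This property is unaffected by exchanging $X$ and $Y$ or by conjugating them simultaneously. It passes from $(X,Y)$ to $(X,XY)$ and to $(XY,Y)$.

Let us call $\begin{psmallmatrix}p&q\\r&s\end{psmallmatrix}\in\SL(2,\C)$ \emph{dominant} if $|p|-|q|>\max\{1,\,|r|+|s|\}$.

\begin{lemma}\label{lem:cone}
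Any two dominant matrices form an expanding pair.
\end{lemma}

\begin{proof}
Let $\theta>1$ be the smaller of the two values of $|p|-|q|$. If $v\in\C^2$ has $|v_2|\le|v_1|$, then its image $v'$ under either matrix satisfies
\[
|v_1'|\ge(|p|-|q|)\,|v_1|,\qquad |v_2'|\le(|r|+|s|)\,|v_1|.
\]
Thus $|v_2'|\le|v_1'|$ and $|v_1'|\ge\theta|v_1|$. Starting from $v=(1,0)$, we find $\|W\|\ge\theta^k$ for every product $W$ of $k$ factors. Now apply \eqref{eqn:norm}.
\end{proof}

\begin{lemma}\label{lem:twist}
Suppose $X$ is loxodromic and $\tr X^nY$ does not tend to $0$ as $n\to+\infty$. Then $(X,X^nY)$ and $(X,YX^n)$ are expanding for all large $n$.
\end{lemma}

\begin{proof}
Conjugate so that $X=\mathrm{diag}(\lambda,\lambda^{-1})$ with $|\lambda|>1$. Then $X$ is dominant. Write $Y=\begin{psmallmatrix}p&q\\r&s\end{psmallmatrix}$. Since $\tr X^nY=\lambda^np+\lambda^{-n}s$, we have $p\ne0$, and a further diagonal conjugation makes $|q|<|p|$. The rows of $X^nY$ are $\lambda^n(p,q)$ and $\lambda^{-n}(r,s)$, so $X^nY$ is dominant for large $n$ and Lemma~\ref{lem:cone} applies. The pair $(X,YX^n)$ is conjugate to $(X,X^nY)$.
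\end{proof}

\begin{lemma}\label{lem:jump}
Suppose $X$ and $Y$ have no common eigenvector and
\[
|\tr X|>2,\qquad |\tr Y|>|\tr X^{-1}Y|+2.
\]
Then $(X,Y)$ is expanding.
\end{lemma}

\begin{proof}
Let $e$ be an eigenvector of $X^{-1}Y$ whose eigenvalue $t$ has $|t|\le1$, so that $Ye=tXe$. As $e$ is not a common eigenvector, $(Xe,e)$ is a basis of $\C^2$. In this basis we know the second columns of $X$ and $Y$, and the trace and determinant supply the first:
\[
X=\begin{pmatrix}\tr X&1\\-1&0\end{pmatrix},\qquad
Y=\begin{pmatrix}\tr Y&t\\-t^{-1}&0\end{pmatrix}.
\]
The matrix $X$ is dominant because $|\tr X|>2$. So is $Y$, because
\[
|\tr Y|-|t|>|t+t^{-1}|+2-|t|\ge|t|^{-1}+2-2|t|\ge|t|^{-1}\ge1.
\]
Lemma~\ref{lem:cone} applies again.
\end{proof}

\section{The conditions of Minsky and Bowditch}\label{sec:4}

\subsection{Definitions}

A nontrivial element $w\in\F_2$ translates a unique line $\Axis(w)$ of the Cayley tree, which we regard as a set of vertices. If $w$ is cyclically reduced, this is the line through $1$ that spells $\cdots www\cdots$.

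\begin{definition}
The representation $\rho$ is \emph{primitive stable} if there are $m,c>0$ such that
\begin{equation}\label{eqn:ps}
d_\HH(\rho(u)o,\rho(v)o)\ge m\,|u^{-1}v|-c\qquad\text{for all }u,v\in\Axis(w)
\end{equation}
holds for every primitive element $w$.
\end{definition}

The upper bound required of a quasi-geodesic is automatic: the orbit map $u\mapsto\rho(u)o$ is Lipschitz with constant
\[
D=\max\{d_\HH(o,\rho(a)o),\,d_\HH(o,\rho(b)o)\}.
\]
Another choice of base point only changes $c$. Since $\Axis(gw^{\pm1}g^{-1})=g\,\Axis(w)$, it is enough to check \eqref{eqn:ps} for one element of each primitive class.

\begin{definition}
The representation $\rho$ satisfies the \emph{Q-conditions} if
\begin{enumerate}[label=\textup{(Q\arabic*)},nosep,leftmargin=*]
\item $\rho(w)$ is loxodromic for every primitive $w$;
\item the primitive elements $w$ with $|\tr\rho(w)|\le2$ fall into finitely many classes.
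\end{enumerate}
\end{definition}

\subsection{The easy implication}

The following is well known; compare \cite[\S4.4]{LX}.

\begin{proposition}\label{prop:easy}
A primitive stable representation is irreducible and satisfies the Q-conditions.
\end{proposition}

\begin{proof}
Let $w$ be a Christoffel word and $r(w)$ the spectral radius of $\rho(w)$. Put $u=1$ and $v=w^n$ in \eqref{eqn:ps}, divide by $n$ and let $n\to\infty$. By \eqref{eqn:norm} we obtain $2\log r(w)\ge m|w|$. This gives (Q1), and also (Q2) because $|\tr\rho(w)|\ge r(w)-1$.

Suppose $\rho(a)$ and $\rho(b)$ had a common eigenvector, with eigenvalues $\lambda$ and $\mu$. The same inequality would read
\[
2\,\bigl|\,p\log|\lambda|+q\log|\mu|\,\bigr|\ge m(|p|+|q|)
\]
for all coprime integers $p,q$. By homogeneity and continuity it would hold for all $(p,q)\in\R^2$. But a linear form on $\R^2$ has a nonzero kernel.
\end{proof}

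\begin{remark}\label{rem:red}
Take $\rho(a)=\mathrm{diag}(2,1/2)$ and $\rho(b)=\mathrm{diag}(3,1/3)$. A primitive element with image $(p,q)\in\Z^2$ has trace $2^p3^q+2^{-p}3^{-q}>2$, so (Q1) and (Q2) hold. Being reducible, $\rho$ is not primitive stable. Thus irreducibility cannot be dropped from Theorem~\ref{I}.
\end{remark}

\section{From the Q-conditions to primitive stability}\label{sec:5}

\subsection{Lemma on rays}

\begin{lemma}\label{lem:ray}
If $\rho$ is irreducible and satisfies the Q-conditions, then every ray contains an expanding basis.
\end{lemma}

\begin{proof}
A ray with finitely many turns ends with the bases $(x,x^ny)$, $n\ge0$, or with the bases $(xy^n,y)$, $n\ge0$. By (Q1) both $X$ and $Y$ are loxodromic, and by (Q2) neither $\tr X^nY$ nor $\tr Y^nX$ tends to $0$. So Lemma~\ref{lem:twist} applies, with $X$ and $Y$ exchanged in the second case.

Now let $\f_n=(x_n,y_n)$ be a ray with infinitely many turns, and assume that no $\f_n$ is expanding. Set
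\[
\xi_n=|\tr X_n|,\qquad \eta_n=|\tr Y_n|,\qquad \sigma_n=\xi_n+\eta_n.
\]
Both $|x_n|$ and $|y_n|$ tend to infinity, so (Q2) gives $\xi_n,\eta_n>2$ for large $n$. After discarding the beginning of the ray, we may assume this for all $n$.

\medskip

\emph{Step 1: $\xi_n$ and $\eta_n$ tend to $2$.} The basis $\f_{n-1}$ is either $(x_n,x_n^{-1}y_n)$ or $(x_ny_n^{-1},y_n)$, and $\tr X_nY_n^{-1}=\tr X_n^{-1}Y_n$. Hence
\begin{equation}\label{eqn:nbrs}
\sigma_{n-1}=|\tr X_n^{-1}Y_n|+(\xi_n\text{ or }\eta_n),\qquad
\sigma_{n+1}=|\tr X_nY_n|+(\xi_n\text{ or }\eta_n),
\end{equation}
where each bracket is $\xi_n$ if the step in question is $L$, and $\eta_n$ if it is $R$. By the first equality, if $\sigma_n-\sigma_{n-1}>2$ then Lemma~\ref{lem:jump} applies to $(X_n,Y_n)$ or to $(Y_n,X_n)$. As $\f_n$ is not expanding, we must have
\begin{equation}\label{eqn:slope}
\sigma_n-\sigma_{n-1}\le2.
\end{equation}
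Next, $|\tr X_n^{-1}Y_n|+|\tr X_nY_n|\ge\xi_n\eta_n$ by \eqref{eqn:edge}. Adding the two equalities in \eqref{eqn:nbrs}, we see that the second difference $\Delta_n=\sigma_{n+1}-2\sigma_n+\sigma_{n-1}$ satisfies
\begin{align}
\Delta_n&\ge\xi_n\eta_n-2\max\{\xi_n,\eta_n\}>0
&&\text{for all }n\ge1,\label{eqn:convex}\\
\Delta_n&\ge\xi_n\eta_n-\sigma_n>\sigma_n-4>0
&&\text{if the ray turns at }n.\label{eqn:turn}
\end{align}
The middle inequality of \eqref{eqn:turn} is just $(\xi_n-2)(\eta_n-2)>0$.

By \eqref{eqn:slope} and \eqref{eqn:convex}, the differences $\sigma_n-\sigma_{n-1}$ increase to a finite limit. Therefore $\Delta_n\to0$, and $\sigma_n$ is eventually monotone. By \eqref{eqn:turn}, $\sigma_n$ tends to $4$ along the turns, hence along the whole ray. Since $\xi_n,\eta_n>2$, both tend to $2$.

\medskip

\emph{Step 2: $\rho$ is reducible.} The number $\kappa=\tr[X_n,Y_n]$ does not depend on $n$, because $[x,xy]=x[x,y]x^{-1}$ and $[xy,y]=[x,y]$. Consider the infinitely many $n$ with $\f_{n+1}=(x_n,x_ny_n)$. For these $n$, each of
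\[
x_n,\qquad y_n,\qquad x_ny_n,\qquad x_n^{-1}y_n,\qquad x_n^2y_n
\]
is in the class of a member of one of $\f_{n-1},\dots,\f_{n+2}$. By Step 1 and \eqref{eqn:edge}, their traces converge along a subsequence to numbers
\[
\alpha,\qquad\beta,\qquad\gamma,\qquad\alpha\beta-\gamma,\qquad\alpha\gamma-\beta,
\]
all of modulus $2$. The numbers $\gamma$ and $\alpha\beta-\gamma$ have modulus $2$ and their sum has modulus $4$, so they are equal. Thus $\alpha\beta=2\gamma$, and in the same way $\alpha\gamma=2\beta$. It follows that $\alpha^2=4$ and $\alpha\beta\gamma=2\beta^2=2\gamma^2$. Passing to the limit in \eqref{eqn:comm} gives
\[
\kappa=\alpha^2+(\beta^2+\gamma^2-\alpha\beta\gamma)-2=2,
\]
which contradicts irreducibility.
\end{proof}

\subsection{Christoffel bases of high level}

\begin{theorem}\label{thm:main}
Let $\rho$ be irreducible and satisfy the Q-conditions. Then there is $N$ such that every Christoffel basis $\f$ of level at least $N$ is expanding. For each such $\f$, the inequality \eqref{eqn:ps} holds for all positive words $w$ in $\f$, with constants depending only on $\rho$ and $\f$.
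\end{theorem}

\begin{proof}
The parent of a non-expanding basis is non-expanding. If there were infinitely many non-expanding Christoffel bases, K\"onig's lemma would therefore give a ray of them, contrary to Lemma~\ref{lem:ray}. This proves the first assertion.

Let $\f=(x,y)$ be an expanding Christoffel basis, with constants $m,c$ as in Definition~\ref{def:exp}, and put $\ell=\max\{|x|,|y|\}$. If $w$ is positive in $\f$, then $\Axis(w)$ is divided into consecutive blocks, each spelling $x$ or $y$. Given $u,v\in\Axis(w)$, extend the segment between them by at most $\ell$ at each end so that it consists of whole blocks. There are at least $|u^{-1}v|/\ell$ of these. Since the orbit map is $D$-Lipschitz,
\[
d_\HH(\rho(u)o,\rho(v)o)\ge\frac{m}{\ell}\,|u^{-1}v|-c-2\ell D.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{I}}

\begin{proof}
Let $\rho$ be irreducible and satisfy the Q-conditions, and take $N$ from Theorem~\ref{thm:main}. There are finitely many Christoffel bases of level $N$, so one pair of constants serves in \eqref{eqn:ps} for the positive words in all of them. By Lemma~\ref{lem:positive} these words meet every primitive class. Hence $\rho$ is primitive stable. The converse is Proposition~\ref{prop:easy}.
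\end{proof}

\subsection{On the earlier proofs}

The closest arguments are those of Lee and Xu \cite{LX} and Series \cite{Ser20}. Both begin with two theorems of Bowditch \cite{Bow} and Tan, Wong and Zhang \cite{TWZ}: traces of primitive elements grow exponentially with cyclically reduced length (Fibonacci growth), and the tree oriented by decreasing traces has a finite attracting subtree. They then use the amplitude of a right-angled hexagon to control the angle between the axes of a basis of high level, and build nested half-spaces from this control.

Here Lemma~\ref{lem:ray} takes the place of the two quoted theorems and of the angle estimate, and Lemmas~\ref{lem:cone}--\ref{lem:jump} take the place of the geometry. No estimate uniform over the tree is needed, because one expanding basis on each ray is enough. Fibonacci growth becomes a consequence, through the inequality $2\log r(w)\ge m|w|$ in the proof of Proposition~\ref{prop:easy}.

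Several ingredients are borrowed. The reduction to positive words in finitely many Christoffel bases, including the block estimate in Theorem~\ref{thm:main}, is that of \cite{LX}. The division of rays into two kinds and the formula for $\tr X^nY$ are standard in the theory of \cite{Bow,TWZ}. The convexity \eqref{eqn:convex} is a quantitative relative of the fork lemma of that theory \cite[Lemma 3.7]{TWZ}. The limit in Step 2 is modelled on its treatment of infinite descending rays \cite[Lemma 3.11]{TWZ}; see also the proof of \cite[Lemma 2.2]{TZZ}. Expanding pairs are known in dynamics as uniformly hyperbolic pairs, and Lemma~\ref{lem:cone} is an instance of the usual invariant cone criterion; see \cite{ABY} for $\SL(2,\R)$. The matrices in Lemma~\ref{lem:jump} are a variant of the classical normal form for a pair with prescribed traces \cite{Gol}. What we add is the trace criterion of Lemma~\ref{lem:jump} and its combination with convexity.

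Versions of the theorem have been proved for $\HH^d$, under additional assumptions, by Fl\'echelles \cite{Fle}, and for Gromov hyperbolic spaces by Schlich \cite{Sch22,Sch25}. Their hypotheses are stated in terms of translation lengths. Our argument depends on the trace identities and does not address those settings.

\end{document}
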